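\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\UOI}{\mathbf{UOI}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\WF}{\mathbf{WF}}
\newcommand{\SBI}{\mathbf{\Sigma}^0_1\text{-}\mathbf{BI}}
\newcommand{\DBI}{\mathbf{\Delta}^0_1\text{-}\mathbf{BI}}
\newcommand{\ee}{\varepsilon_{\varepsilon_0}}
\newcommand{\Tot}{\mathit{Tot}}
\newcommand{\Desc}{\mathit{Desc}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rr}{\mathrel{\mathbf{r}}}
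\newcommand{\fst}{\mathrm{I}}
\newcommand{\snd}{\mathrm{II}}
\title{Open Induction, the Approximate-Fan Theorem and Infinite Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In \cite{V}, Veldman placed Open Induction and the Approximate-Fan Theorem
between Bar Induction and the Fan Theorem. We determine what these principles
prove in arithmetic when they are combined with dependent choice and
continuous choice: exactly the theorems of Heyting arithmetic with infinite
descent below $\ee$. They do not prove transfinite induction along
$\varepsilon_0$, or Bar Induction, even for decidable predicates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
L.E.J.~Brouwer obtained the Fan Theorem $\mathbf{FT}$ from a much more powerful
source, the principle $\mathbf{BI}$ of Bar Induction. The difference is visible
in arithmetic. Analysis with $\mathbf{BI}$ has the strength of a generalized
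inductive definition, see \cite{KT}. On the other hand, A.S.~Troelstra
\cite{Tr74} showed that $\mathbf{FT}$, even together with choice and continuity,
adds no theorem to Heyting arithmetic $\HA$.

W.~Veldman \cite{V} explored the territory in between. Let $\OI$ be the Principle
of Open Induction on $[0,1]$, which goes back to T.~Coquand \cite{Co}, and let
$\mathbf{AppFT}$ and $\mathbf{AlmFT}$ be the Approximate-Fan Theorem and the
Almost-Fan Theorem. Veldman proved, in the weak system $\BIM$,
\[\mathbf{BI}\rightarrow\mathbf{AlmFT}\rightarrow\mathbf{AppFT}\rightarrow\OI
\rightarrow\mathbf{FT}\qquad\text{and}\qquad\SBI\rightarrow\OI.\]
He derived from $\OI$ that $\varepsilon_0$ is well-founded, so that $\mathbf{FT}$
does not imply $\OI$. Building on work of R.~Solovay and J.R.~Moschovakis
\cite{Mo}, he also proved $\OI\rightarrow\SBI$ with the help of Markov's
Principle $\mathsf{MP}_1$.

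Two questions arise. What takes the place of Troelstra's theorem for the three
middle principles? And do they give back some Bar Induction if one does without
Markov's Principle?

The answer to the first question involves Fermat's method. For an ordinal
notation $a$, the scheme of \emph{infinite descent below $a$} is
\[\ID(a):\quad\forall x\prec a[A(x)\rightarrow (Q\vee\exists y\prec x[A(y)])]
\rightarrow\forall x\prec a[A(x)\rightarrow Q],\]
where $A,Q$ are any formulas and $x$ is not free in $Q$. We write
$\ID(\prec\ee)$ for the union of the schemes $\ID(a)$, $a\prec\ee$.

In $\OI$, an open set is the union of an enumerable family of basic open sets.
Let $\UOI$ be the \emph{unrestricted} scheme of Open Induction on Cantor space,
where the family is given by an arbitrary formula. Let $\mathbf{DC}$ be
dependent choice, let $\mathbf{CC}$ be continuous choice, and put
\[\TT:=\BIM+\mathbf{DC}+\mathbf{CC}+\UOI+\mathbf{AlmFT}.\]

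\begin{theorem}\label{T:main}\hfill
\begin{enumerate}[\upshape (i)]
\item The theories $\BIM+\mathbf{DC}+\OI$, $\BIM+\UOI$ and $\TT$ have the same
arithmetical theorems, namely those of $\HA+\ID(\prec\ee)$.
\item Every theory between $\BIM+\OI$ and $\TT$ proves the same prenex and the
same negative arithmetical sentences as $\HA$ extended by the $\Pi^0_2$ theorems
of the classical system $\ACA$. It proves that $a$ is well-founded for each
$a\prec\ee$, but not for $a=\ee$.
\item There is an arithmetical instance of transfinite induction along
$\varepsilon_0$, for a primitive recursive predicate, that is provable in
$\BIM+\SBI$ and not in $\TT$. The theory $\TT$ does not even prove $\DBI$.
\item One cannot omit $\mathbf{DC}$ from the first theory in {\upshape (i)}:
$\BIM+\OI$ with countable choice proves an arithmetical sentence that is
unprovable in $\BIM+\mathbf{AlmFT}+\mathsf{MP}_1$.
\end{enumerate}
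\end{theorem}

In (i), one may therefore replace $\OI$ by $\mathbf{AppFT}$ or by any of its
equivalents in \cite{V}. By (iii), Markov's Principle cannot be removed from
\cite[Theorem 12.1]{V}. Also by (iii), the well-foundedness of $\varepsilon_0$
established in \cite[Theorem 7.4]{V} must be distinguished from the induction
principle: for Open Induction, the first extends up to $\ee$, while the second
is unprovable already at $\varepsilon_0$.

Our upper bound uses N.~Goodman's combination of realizability and forcing
\cite{Go}, in the two-step form due to M.~Beeson \cite{Be}, see also \cite{BS}.
Goodman's realizers are all the functions that are partial recursive in a
partial oracle. We admit only realizers built from programs that are
\emph{provably total when the oracle is total}. Open Induction is then realized
by a plain search, and infinite descent is what makes this search end when the
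oracle is partial. The ordinal analysis of $\ACA$ is quoted from the literature.

\subsection{The contents of the paper}
Section 2 describes the theories. Section 3 derives infinite descent from Open
Induction. Section 4 introduces the programs and Section 5 the realizability
interpretation. In Section 6, we remove the oracle and obtain a general
conservation theorem. Parts (i) and (ii) of Theorem \ref{T:main} are proven in
Section 7, part (iii) in Section 8 and part (iv) in Section 9. Section 10 lists
the notation. The metatheory is classical.

\section{$\BIM$ and some of its extensions}

\subsection{The system $\BIM$}
$\BIM$, see \cite[Section 2]{V}, is a two-sorted intuitionistic theory of numbers
and of functions from $\omega$ to $\omega$. It has induction for all formulas,
and its functions are closed under composition, primitive recursion and
everywhere successful search. As in \cite{V}, we add symbols and defining
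equations for the primitive recursive functions and for $\overline\alpha n$,
$\alpha\circ\beta$ and $\alpha^n$.

We read $\alpha=\beta$ as $\forall n[\alpha(n)=\beta(n)]$, $\neg A$ as
$A\rightarrow 0=1$, and $A\vee B$ as
$\exists n[(n=0\rightarrow A)\wedge(n\neq0\rightarrow B)]$. A formula is
\emph{arithmetical} if it belongs to the language of $\HA$. It is
\emph{negative} if it contains neither $\exists$ nor a function quantifier. An
arithmetical formula is \emph{simple} if every implication in it has a negative
antecedent. Negative arithmetical formulas are simple, and so are prenex ones,
once the matrix is written as an equation.

\subsection{Further principles}

\subsubsection{}
\emph{Unrestricted Open Induction}, $\UOI$: for every formula $C$, writing
$G(\alpha)$ for $\exists n[C(\overline\alpha n)]$,
\[\forall\alpha\in2^\omega[\forall\beta\in2^\omega[\beta<_{lex}\alpha\rightarrow
G(\beta)]\rightarrow G(\alpha)]\rightarrow\forall\alpha\in2^\omega[G(\alpha)].\]
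The case that $C(s)$ is $s\in D_\gamma$ is $\OI(2^\omega)$. It includes the case
that $C$ is $\Sigma^0_1$, as one may bound the witness by $length(s)$.
By \cite[Corollary 5.7]{V}, $\OI(2^\omega)$ is equivalent in $\BIM$ to Open
Induction on $[0,1]$. We write $\OI$ for both.

\subsubsection{}
The \emph{Almost-Fan Theorem}, $\mathbf{AlmFT}$: if $\beta$ is a spread-law, every
set $\{n\mid\beta(s\ast\langle n\rangle)=0\}$ is almost-finite, and $D_\alpha$ is
a thin bar in $\mathcal F_\beta$ on which $\beta$ vanishes, then $D_\alpha$ is
almost-finite.

\subsubsection{}
$\SBI$ says: if an enumerable set $B$ is a bar in $\omega^\omega$ and
$\forall s[s\in B\leftrightarrow\forall n[s\ast\langle n\rangle\in B]]$, then
$\langle\,\rangle\in B$. $\DBI$ is the special case that $B$ is decidable.

\subsubsection{}
\emph{Dependent Choice}, $\mathbf{DC}$: for all formulas $A,R$,
\begin{multline*}
\forall\alpha[A(\alpha)\rightarrow\exists\beta[A(\beta)\wedge R(\alpha,\beta)]]
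\rightarrow\\
\forall\alpha[A(\alpha)\rightarrow\exists\gamma[\gamma^0=\alpha\wedge
\forall n[R(\gamma^n,\gamma^{n+1})]]].
\end{multline*}
It implies the corresponding scheme for numbers, and countable choice
$\mathbf{AC}_{0,0}$.

\subsubsection{}
\emph{Continuous Choice}, $\mathbf{CC}$: for every formula $A$,
\[\forall\alpha\exists\beta[A(\alpha,\beta)]\rightarrow
\exists\gamma\forall\alpha\exists\beta[\gamma|\alpha=\beta\wedge A(\alpha,\beta)].\]
Here $\gamma|\alpha=\beta$ stands for
\[\forall n\exists m[\gamma(\langle n\rangle\ast\overline\alpha m)=\beta(n)+1\wedge
\forall k<m[\gamma(\langle n\rangle\ast\overline\alpha k)=0]].\]
$\mathbf{CC}$ implies Brouwer's Continuity Principle.

\subsubsection{}
The following auxiliary \emph{Enumeration Scheme} $\mathbf{EN}$ says that a
closure property of an inhabited set passes to an enumerable subset: for all
formulas $E,R$,
\begin{multline*}
\bigl(\exists m[E(m)]\wedge\forall\delta[\forall n[E(\delta(n))]\rightarrow
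\exists m[E(m)\wedge R(\delta,m)]]\bigr)\rightarrow\\
\exists\eta[\forall k[E(\eta(k))]\wedge
\forall\beta\exists k[R(\eta\circ\beta,\eta(k))]].
\end{multline*}

\subsection{Contrapositions}
$\ACA$ is $\BIM$ with classical logic and the existence of a characteristic
function for every formula without function quantifiers. In $\ACA_0$, induction
is restricted to such formulas. These are the systems of \cite{Si}, with
functions in place of sets. From now on, $\UU$ is any classical theory in this
language that contains $\ACA$.

\begin{definition}
A \emph{contraposition} is a sentence
\[\forall\gamma[\forall\beta\exists n[R(\overline\gamma n,\overline\beta n)]
\rightarrow\exists m[S(\overline\gamma m)]],\]
where $R,S$ are primitive recursive. $\TT_\UU$ is
$\BIM+\mathbf{DC}+\mathbf{CC}+\mathbf{EN}$ together with all contrapositions
provable in $\UU$.
\end{definition}

By pairing and the normal form for $\Sigma^0_1$ formulas, the universal closure
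of an implication is equivalent in $\BIM$ to a contraposition whenever its
conclusion is $\Sigma^0_1$ and its premise is a conjunction of formulas
$\forall\beta[P]$ or $\forall n[P]$, with $P$ in $\Sigma^0_1$.

\begin{lemma}\label{L:contained}
$\TT_\ACA\vdash\mathbf{AlmFT}$ and $\TT_\ACA\vdash\UOI$. Hence $\TT_\ACA$
contains $\TT$.
\end{lemma}

\begin{proof}
The statement that a decidable set $X$ is almost-finite may be written as
$\forall\delta\exists n[n+\delta(0)+\dots+\delta(n)\notin X]$. For a spread-law
$\beta$, the set $D_\alpha$ is a bar in $\mathcal F_\beta$ if and only if
$\forall\delta\exists n[\beta(\overline\delta n)\neq0\vee
\alpha(\overline\delta n)\neq0]$. For the nontrivial direction, when
$\beta(\langle\,\rangle)=0$, use the member of $\mathcal F_\beta$ that copies
$\delta$ as long as $\beta$ permits and takes least admitted values afterwards.
The other premises of $\mathbf{AlmFT}$ are $\Pi^0_2$. So $\mathbf{AlmFT}$ is
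equivalent to a contraposition.

In $\ACA$, almost-finite sets are finite. The tree of all $s$ with $\beta(s)=0$
that have no proper initial part in $D_\alpha$ is thus finitely branching. It has
no infinite path, so it is finite by K\"onig's Lemma
\cite[Theorem III.7.2]{Si}, and it contains $D_\alpha$. Hence
$\ACA\vdash\mathbf{AlmFT}$ and $\TT_\ACA\vdash\mathbf{AlmFT}$.

\smallskip
Now work in $\TT_\ACA$ and let $G$ satisfy the premise of $\UOI$. Let $E(s)$ say
that $s\in2^{<\omega}$ and that $G$ holds for every member of $2^\omega$
extending $s$. As $G(\underline0)$, the set $E$ is inhabited. If
$E(s\ast\langle0\rangle)$ and $E(s\ast\langle1\rangle)$, then $E(s)$.

Let $\delta$ take all its values in $E$. Define $\alpha$ in $2^\omega$ by:
$\alpha(n)=1$ if and only if $\overline\alpha n\ast\langle0\rangle$ is a fixed
point of $\delta$. Then $\alpha(n)=1$ implies
$E(\overline\alpha n\ast\langle0\rangle)$. So $G$ holds below $\alpha$, hence at
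$\alpha$, and we find $n$ such that $E(\overline\alpha n)$. Take the least
$k\le n$ such that $\alpha(i)=1$ for $k\le i<n$, and put $m:=\overline\alpha k$.
Going back from $n$ to $k$, we see that $E(m)$. Either $m=\langle\,\rangle=0$, or
$\alpha(k-1)=0$ and $\delta(m)\neq m$.

$\mathbf{EN}$ now provides $\eta$, with values in $E$, such that
\[\forall\beta\exists k[\eta(k)=0\vee\eta\circ\beta(\eta(k))\neq\eta(k)].\]
In $\ACA$, this formula implies $\exists k[\eta(k)=0]$, because there exists
$\beta$ with $\eta\circ\beta\circ\eta=\eta$. The implication is equivalent to a
contraposition, so we may use it. We obtain $E(\langle\,\rangle)$, as required.
\end{proof}

\section{Open Induction implies infinite descent}

The first lemma adapts the opening of the proof of \cite[Theorem 6.4]{V}.

\begin{definition}
Let $E(p)$ and $Q$ be formulas. For $\alpha$ in $2^\omega$, put
\[Q_\alpha:=Q\vee\exists p[\alpha(p)=0\wedge E(p)].\]
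We call $\alpha$ \emph{sound} for $E,Q$ if
$\forall p[\alpha(p)=1\rightarrow(E(p)\vee Q_\alpha)]$.
\end{definition}

\begin{lemma}\label{L:sound}
$\BIM+\UOI$ proves: if $Q_\alpha$ holds for every sound $\alpha$, then $Q$. If
$E$ and $Q$ are $\Sigma^0_1$, then $\BIM+\OI$ suffices.
\end{lemma}

\begin{proof}
$Q_\alpha$ is an open property of $\alpha$. Suppose that $Q_\beta$ for all
$\beta<_{lex}\alpha$. Given $p$ with $\alpha(p)=1$, obtain $\beta$ from $\alpha$
by changing the value at $p$ into $0$. Then $Q_\beta$ gives $E(p)\vee Q_\alpha$.
So $\alpha$ is sound, and $Q_\alpha$ holds. Open Induction yields
$Q_{\underline1}$, and therefore $Q$.
\end{proof}

\begin{definition}
$\WF(a)$, \emph{$a$ is well-founded}, is the formula
\[\forall\xi\exists n[\neg(\xi(n+1)\prec\xi(n)\prec a)].\]
Fix a formula $Q_0$, possibly with parameters. $\Desc_{Q_0}(a)$ is the formula
saying: for all $\xi,\eta$, writing $X$ for $E_\xi$ and $Q$ for
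$Q_0\vee\exists n[\eta(n)\neq0]$,
\[\forall x\in X[Q\vee\exists y\in X[y\prec x]]\rightarrow
\forall x\in X[x\prec a\rightarrow Q].\]
\end{definition}

Step 2 of the next proof is an intuitionistic counterpart to the fact that
$\ACA_0$ proves that ordinal exponentiation preserves well-orderings, see
\cite{Hi}.

\begin{lemma}\label{L:desc}
For every $Q_0$ and every $a\prec\ee$, $\BIM+\UOI\vdash\Desc_{Q_0}(a)$. If $Q_0$
is $0=1$, then $\BIM+\OI$ suffices.
\end{lemma}

\begin{proof}
We omit the subscript $Q_0$.

\emph{Step 1.} $\Desc(a)$ implies $\Desc(b)$ for all $b\prec a$. Conversely,
assume $\forall b\prec a[\Desc(b)]$. Let $X,Q$ satisfy the premise, and let
$x\in X$, $x\prec a$. Either $Q$, or $X$ has a member below $x$, and then
$\Desc(x)$ gives $Q$. So $\Desc(a)$. In particular, $\Desc(0)$ and
$\forall a[\Desc(a)\rightarrow\Desc(a+1)]$.

\emph{Step 2.} We prove $\forall a[\Desc(a)\rightarrow\Desc(\omega^a)]$. Assume
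$\Desc(a)$. Let $X,Q$ satisfy the premise and let $X$ have a member below
$\omega^a$. Put $E:=\{z\mid\exists x\in X[x\prec z]\}$ and let $\alpha$ be sound
for $E,Q$. By Lemma \ref{L:sound}, it suffices to prove $Q_\alpha$. If $Q_0$ is
$0=1$, then $E$ and $Q$ are $\Sigma^0_1$, and this appeal needs $\OI$ only.

If $\alpha(0)=1$, we are done, as $0\notin E$. So assume $\alpha(0)=0$. The
enumerable set
\[Y:=\{e\mid\exists z[\alpha(z)=0\wedge z+\omega^e\in E]\}\]
then contains $a$. Let $e\in Y$. Find $z$ and $x\in X$ such that $\alpha(z)=0$
and $x\prec z+\omega^e$. There are two cases.
\begin{enumerate}[\upshape (1)]
\item $x\preceq z$. Either $Q$, or $X$ has a member below $x$, and $z\in E$. Both
alternatives give $Q_\alpha$.
\item $z\prec x$. Write $x=z+u$, where $0\prec u\prec\omega^e$. Let $d\prec e$ be
the leading exponent of $u$ and find $k>0$ such that $u\prec\omega^d\cdot k$.
Then $z+\omega^d\cdot k\in E$. Take the greatest $i<k$ such that
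$\alpha(z+\omega^d\cdot i)=0$. Either $i+1=k$ or
$\alpha(z+\omega^d\cdot(i+1))=1$. By soundness, $z+\omega^d\cdot(i+1)\in E$ or
$Q_\alpha$. So $d\in Y$ or $Q_\alpha$.
\end{enumerate}
This shows $\forall e\in Y[Q_\alpha\vee\exists d\in Y[d\prec e]]$. As $Q_\alpha$
is the disjunction of $Q_0$ and a $\Sigma^0_1$ formula, $\Desc(a+1)$ gives
$Q_\alpha$.

\emph{Step 3.} Put $\omega_0(u):=u$ and $\omega_{k+1}(u):=\omega^{\omega_k(u)}$.
Assume $\forall c\prec b[\Desc(\varepsilon_c)]$. Every $x\prec\varepsilon_b$ lies
below some $\omega_k(0)$ or some $\omega_k(\varepsilon_c+1)$, where $c\prec b$. By
Steps 1 and 2 and induction on $k$, $\Desc(x)$ holds for all such $x$. So
$\Desc(\varepsilon_b)$, by Step 1.

For each fixed $b\prec\varepsilon_0$, Gentzen's intuitionistically valid argument
derives transfinite induction up to $b$, for any formula, from the full
induction scheme, see \cite[Section 10.2]{TS}. So $\Desc(\varepsilon_b)$ is
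provable for each $b\prec\varepsilon_0$. These $\varepsilon_b$ are cofinal in
$\ee$.
\end{proof}

\begin{theorem}\label{T:lower}
Let $a\prec\ee$.
\begin{enumerate}[\upshape (i)]
\item $\BIM+\OI\vdash\WF(a)$.
\item $\BIM+\mathbf{DC}+\OI\vdash\ID(a)$.
\item $\BIM+\UOI\vdash\ID(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $\xi$, let $X$ be its range and let $Q$ be
$\exists n[\neg(\xi(n+1)\prec\xi(n)\prec a)]$. The premise of $\Desc_{0=1}(a)$
holds, and either $Q$ or $\xi(0)\prec a$. So $Q$.

For (ii) and (iii), assume the premise of $\ID(a)$, put
$E:=\{x\prec a\mid A(x)\}$ and let $x_0\in E$. We must prove $Q$.

(ii) For every $x\in E$ there is $y\in E$ such that $(y\prec x\prec a)\vee Q$: if
the premise gives $Q$, take $y=x$. By $\mathbf{DC}$, there is $\xi$ such that
$\forall n[(\xi(n+1)\prec\xi(n)\prec a)\vee Q]$. Now use (i).

(iii) Let $\alpha$ be sound for $E,Q$, and put $X:=D_\alpha$. For each $x$, if
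$x\in X$ then $x\in E$ or $Q_\alpha$, and if $x\in E$ then $x\in X$ or
$Q_\alpha$. Therefore $\forall x\in X[Q_\alpha\vee\exists y\in X[y\prec x]]$, and
$x_0\in X$ or $Q_\alpha$. Lemma \ref{L:desc}, with $Q_0:=Q_\alpha$, gives
$Q_\alpha$. Lemma \ref{L:sound} gives $Q$.
\end{proof}

\section{Programs}

\subsection{Operations on partial functions}
In Sections 4--6, the letters $a,b,c,g,h,v,w$ stand for partial functions from
$\omega$ to $\omega$, and equality is equality of graphs. A \emph{machine} $M$ is
a deterministic machine with finitely many oracles, and $M(\vec a)$ is the
partial function it computes from the oracles $\vec a$. A computation that asks
for an undefined oracle value has no output.

We put $[a,b](2n):=a(n)$ and $[a,b](2n+1):=b(n)$, and write $a_\fst,a_\snd$ for
the two projections. We put $a^n(x):=a(J(n,x))$, and write $(b_n)_n$ for the
unique $a$ such that $\forall n[a^n=b_n]$.

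\emph{Application} is by dialogue, a variant of the one in \cite{Oo}. To compute
$(a\cdot b)(n)$, start with the empty list $u$ and repeat the following. Ask for
$a(\langle n\rangle\ast u)$. If the answer is $2m+1$, stop with output $m$. If it
is $2x+2$, append $b(x)$ to $u$. If it is $0$, append $0$ to $u$. Application
associates to the left.

For a machine $M$ with oracles $\vec c,b$, we define a machine $\Lambda M$ with
oracles $\vec c$. On input $\langle n\rangle\ast u$, it simulates $length(u)$
steps of $M$ on input $n$, using $u(i)$ as the answer if step $i$ is a query to
$b$. It returns $2m+1$ if $M$ has halted with output $m$, it returns $2x+2$ if
the next step asks for $b(x)$, and otherwise it returns $0$. On input
$\langle\,\rangle$ it returns $0$. By induction on the number of steps,
\[\Lambda M(\vec c)\cdot b=M(\vec c,b)\]
for all partial $\vec c,b$. If the $\vec c$ are total, so is $\Lambda M(\vec c)$.

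\subsection{Types and programs}

\begin{definition}
$\iota$ is a \emph{type}, and if $\sigma,\tau$ are types, so are
$\sigma\times\tau$, $\sigma^\omega$ and $\sigma\rightarrow\tau$. Each type
determines a class $\Tot_\sigma$ of total functions, defined by a formula of
$\UU$:
\begin{enumerate}[\upshape (i)]
\item $\Tot_\iota$ contains all total functions,
\item $a\in\Tot_{\sigma\times\tau}$ if and only if $a_\fst\in\Tot_\sigma$ and
$a_\snd\in\Tot_\tau$,
\item $a\in\Tot_{\sigma^\omega}$ if and only if $\forall n[a^n\in\Tot_\sigma]$,
\item $a\in\Tot_{\sigma\rightarrow\tau}$ if and only if $a$ is total and
$\forall b\in\Tot_\sigma[a\cdot b\in\Tot_\tau]$.
\end{enumerate}
A \emph{program} is a machine $M$, together with argument types
$\sigma_1,\dots,\sigma_k$ and a value type $\tau$, such that $\UU$ proves that
$M(\vec a)\in\Tot_\tau$ whenever each $a_i\in\Tot_{\sigma_i}$.
\end{definition}

A number $n$ is passed to a program as the constant function $\underline n$.
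Pairing, the projections, the selection of $a^n$ and application are programs at
all fitting types. Primitive recursive functionals are programs with value type
$\iota$. Programs are closed under composition, under $\Lambda$, and under
passing from $M(\vec c,\underline n)$ to $(M(\vec c,\underline n))_n$. In
particular, every type $\sigma$ is the value type of a program $o_\sigma$ without
oracles.

Programs are also closed under recursion. If $M,N$ have value type $\sigma$, the
equations
\[w^0=M(\vec c),\qquad w^{n+1}=N(\vec c,\underline n,w^n)\]
define a program with value type $\sigma^\omega$. On input $J(n,x)$, it composes
the machines $n$ times and runs the result on $x$. $\UU$ proves
$w^n\in\Tot_\sigma$ by induction on $n$. Course-of-values recursion at type
$\sigma$ reduces to recursion at type $\sigma^\omega$. All the defining equations
just mentioned hold for partial oracles as well, by elementary intuitionistic
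reasoning about finite computations.

\begin{definition}
Let $\PP$ be a finite set of programs. The symbol $f$ and the symbols
$\underline n$ are \emph{$\PP$-terms} of type $\iota$. If $M\in\PP$ and
$t_1,\dots,t_k$ are $\PP$-terms of its argument types, then $M(t_1,\dots,t_k)$ is
a $\PP$-term of its value type. Once $f$ is interpreted by a partial function,
each term $t$ denotes a partial function $t[f]$. A machine computing $t[f]$ from
$f$ is obtained primitive recursively from the code of $t$.
\end{definition}

\begin{lemma}\label{L:total}
For all $\PP$ and $\sigma$, $\UU$ proves: for every total $f$ and every
$\PP$-term $t$ of type $\sigma$, $t[f]\in\Tot_\sigma$.
\end{lemma}

\begin{proof}
Only finitely many types are types of $\PP$-terms. Take the conjunction of the
claims for these types and use induction, within $\UU$, on the height of $t$.
\end{proof}

\subsection{Searching with a partial oracle}

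\begin{definition}
For a primitive recursive set $B$, $\mathbf{Meet}(B)$ is the scheme
\[\bigl(A(\langle\,\rangle)\wedge\forall s[A(s)\rightarrow
\exists n[A(s\ast\langle n\rangle)]]\bigr)\rightarrow\exists s[A(s)\wedge s\in B].\]
$\HH_\UU$ is $\HA$ together with $\mathbf{Meet}(B)$ for every $B$ such that
$\UU\vdash\forall\alpha\exists n[\overline\alpha n\in B]$.

$\HH^f_\UU$ extends $\HH_\UU$ by a new relation $f(x)\simeq y$ and the axiom that
it is the graph of a partial function. Induction and the schemes
$\mathbf{Meet}(B)$ are extended to the new language.

$\HH^0_\UU$ is $\HA$ together with the arithmetical $\Pi^0_2$ theorems of $\UU$.
In this theory, $f$ denotes $\underline0$.
\end{definition}

Until the end of Section 5, $\HH$ is either $\HH^f_\UU$ or $\HH^0_\UU$. Within
$\HH$, we let $\VV_\sigma$ be the class of all $t[f]$, where $t$ is a $\PP$-term
of type $\sigma$. Quantifiers over $\VV_\sigma$ are quantifiers over codes of
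terms. The classes $\VV_\sigma$ are closed under the programs in $\PP$. Their
members need not be total.

\begin{lemma}\label{L:search}
Let $W$ be a program with argument types $\sigma_1,\dots,\sigma_k$ and value type
$\iota$. Suppose $\UU$ proves that $W(\vec a)$ has a zero whenever each
$a_i\in\Tot_{\sigma_i}$. Then, for every $\PP$, $\HH$ proves: if each
$a_i\in\VV_{\sigma_i}$ and $W(\vec a)$ is total, then $W(\vec a)$ has a zero.
\end{lemma}

\begin{proof}
Call $t$ \emph{suitable} if it codes a tuple of $\PP$-terms of types
$\sigma_1,\dots,\sigma_k$. By Lemma \ref{L:total}, $\UU$ proves:
\[(\ast)\qquad\text{for all suitable $t$ and all total $f$, $W(t[f])$ has a zero.}\]
For $f=\underline0$ this is a $\Pi^0_2$ sentence, which settles the case of
$\HH^0_\UU$.

A \emph{record for $t,i$} is a code of a halting computation, on input $i$, of
the machine for $W(t[f])$, with arbitrary numbers listed as the answers to its
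queries. Let $B$ be the set of all $\langle t,r_0,\dots,r_{n-1}\rangle$, $n\ge0$,
such that
\begin{enumerate}[\upshape (1)]
\item $t$ is not suitable, or some $r_i$ is not a record for $t,i$, or
\item some query receives two different answers in $r_0,\dots,r_{n-1}$, or
\item some $r_i$ has output $0$.
\end{enumerate}
$\UU$ proves that $B$ is a bar. For suppose that the sequence $t,r_0,r_1,\dots$
avoids $B$. The answers in the $r_i$ form a partial function. By arithmetical
comprehension, it extends to a total function $f$. Then $W(t[f])$ has no zero,
contrary to $(\ast)$.

Now argue in $\HH^f_\UU$, with $\vec a=t[f]$. Let $A(s)$ say that either
$s=\langle\,\rangle$, or $s=\langle t,r_0,\dots,r_{n-1}\rangle$, where each $r_i$
is a record for $t,i$ whose answers agree with $f$. As $W(\vec a)$ is total, the
premise of $\mathbf{Meet}(B)$ holds. So some $s\in B$ satisfies $A$. For this
$s$, (1) and (2) are excluded, and (3) gives a zero.
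\end{proof}

\section{Realizability}

We use the clauses of G.~Kreisel's modified realizability, see
\cite[Section 3.4]{Tr73}, over the classes $\VV_\sigma$.

\begin{definition}
The type $|A|$ of a formula $A$ of $\BIM$ is $\iota$ if $A$ is an equation, and
\begin{gather*}
|A\wedge B|:=|A|\times|B|,\qquad|A\rightarrow B|:=|A|\rightarrow|B|,\qquad
|\forall nA|:=|A|^\omega,\\
|\forall\alpha A|:=\iota\rightarrow|A|,\qquad
|\exists nA|:=|\exists\alpha A|:=\iota\times|A|.
\end{gather*}
Function variables are interpreted by total members of $\VV_\iota$. The formula
$a\rr A$ of $\HH$, \emph{$a$ realizes $A$}, is defined as follows.
\begin{enumerate}[\upshape (i)]
\item $a$ realizes an equation if and only if the equation holds.
\item $a\rr A\wedge B$ if and only if $a_\fst\rr A$ and $a_\snd\rr B$.
\item $a\rr A\rightarrow B$ if and only if $a\cdot b\rr B$ for all $b\in\VV_{|A|}$
such that $b\rr A$.
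\item $a\rr\forall nA(n)$ if and only if $a^n\rr A(n)$ for all $n$.
\item $a\rr\forall\alpha A(\alpha)$ if and only if $a\cdot b\rr A(b)$ for all total
$b\in\VV_\iota$.
\item $a\rr\exists nA(n)$ if and only if $a_\fst(0)$ is defined and
$a_\snd\rr A(a_\fst(0))$.
\item $a\rr\exists\alpha A(\alpha)$ if and only if $a_\fst$ is a total member of
$\VV_\iota$ and $a_\snd\rr A(a_\fst)$.
\end{enumerate}
\end{definition}

A claim holds \emph{for all large $\PP$} if it holds for every finite set of
programs that includes a certain finite set. Each argument below mentions
finitely many programs, chosen independently of $\PP$, and we assume that they
belong to $\PP$.

\begin{lemma}\label{L:negative}
For each formula $A$ and all large $\PP$, $\HH$ proves, for all $a\in\VV_{|A|}$:
\begin{enumerate}[\upshape (i)]
\item $(a\rr A)\leftrightarrow A$, if $A$ is negative,
\item $(a\rr A)\rightarrow A$, if $A$ is simple.
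\end{enumerate}
\end{lemma}

\begin{proof}
Both by induction on $A$. In the case of an implication $B\rightarrow C$, use that
$o_{|B|}$ realizes the negative formula $B$ as soon as $B$ holds.
\end{proof}

\begin{theorem}\label{T:soundness}
If a sentence $A$ is provable in $\TT_\UU$, there is a program $c$, without
oracles and with value type $|A|$, such that $\HH\vdash c\rr A$ for all large
$\PP$.
\end{theorem}

\begin{proof}
We assign to every natural deduction a program that turns values of the free
variables and realizers of the open assumptions into a realizer of the
conclusion. There are two things to check each time: in $\UU$, that the machine
is a program, and in $\HH$, that it produces a realizer.

\smallskip
\emph{Logic and $\BIM$.} The terms of $\BIM$ are computed by programs, and
realizability depends only on their values. Introduction rules are interpreted
by pairing, $\Lambda$ and the formation of sequences. Elimination rules are
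interpreted by projection, application and selection, and \emph{ex falso} by
$o_\sigma$. The axioms on equality and on the constants are negative, so Lemma
\ref{L:negative} applies.

Composition and primitive recursion are programs that preserve totality, provably
in $\HH$. For the search axiom, let $h\rr\forall m\exists n[a(m,n)=0]$. The
required function sends $m$ to the least $n\le(h^m)_\fst(0)$ with $a(m,n)=0$, and
to $0$ if there is none. For induction, let $a\rr A(0)$ and
$h\rr\forall n[A(n)\rightarrow A(n+1)]$, and put $w^0:=a$,
$w^{n+1}:=h^n\cdot w^n$. By induction in $\HH$, $w\rr\forall nA(n)$.

\smallskip
\emph{Dependent Choice.} Let $h$ realize the premise, let $b$ be total and let
$a\rr A(b)$. Define
\[w^0:=[b,a],\qquad v^n:=h\cdot(w^n)_\fst\cdot(w^n)_\snd,\qquad
w^{n+1}:=[(v^n)_\fst,((v^n)_\snd)_\fst].\]
By induction in $\HH$, every $w^n$ realizes $\exists\alpha A(\alpha)$. So
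$g:=((w^n)_\fst)_n$ is total, $g^0=b$, and
$((v^n)_\snd)_\snd\rr R(g^n,g^{n+1})$ for all $n$.

\smallskip
\emph{Continuous Choice.} Let $h\rr\forall\alpha\exists\beta A(\alpha,\beta)$, and
let $M$ be the machine with $M(h,a)=(h\cdot a)_\fst$. To compute
$g(\langle n\rangle\ast s)$, run $M(h,s\ast\underline0)$ on input $n$ for
$length(s)$ steps. Return $m+1$ if it has halted with output $m$ and has queried
its second oracle below $length(s)$ only. Otherwise return $0$, and put
$g(\langle\,\rangle):=0$.

If $h$ is total, so is $g$. Thus $g$ is obtained from $h$ by a program. In $\HH$,
the realizer $h$ may be partial. But $s\ast\underline0$ is a total member of
$\VV_\iota$, so $M(h,s\ast\underline0)(n)$ is defined, and all queries made on the
way are answered. Hence $g$ is total in $\HH$ too.

Let $a$ be total. Both in $\UU$, for $h$ in the appropriate class $\Tot_\sigma$,
and in $\HH$, for $a\in\VV_\iota$, the function $b:=M(h,a)$ is total. So
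$g(\langle n\rangle\ast\overline ak)$ is always $0$ or $b(n)+1$, and it is
$b(n)+1$ for large $k$. The search for the first such $k$ is therefore a program,
and it yields a realizer of $g|a=b$. Finally, $(h\cdot a)_\snd\rr A(a,b)$.

\smallskip
\emph{The Enumeration Scheme.} Let $a\rr\exists mE(m)$, let $\sigma$ be the type
of this formula, and let $h$ realize the second premise. For $v$ of type
$\sigma^\omega$, put
\[d_v(n):=(v^n)_\fst(0),\qquad F(v):=h\cdot d_v\cdot((v^n)_\snd)_n.\]
If $v\in\VV_{\sigma^\omega}$ and every $v^n$ realizes $\exists mE(m)$, then $d_v$
is total and $F(v)$ realizes $\exists m[E(m)\wedge R(d_v,m)]$. In that case
$F'(v):=[F(v)_\fst,(F(v)_\snd)_\fst]$ realizes $\exists mE(m)$.

Write $w_b$ for $(w^{b(n)})_n$ and define, by course-of-values recursion,
\[w^0:=a,\qquad w^{s+1}:=F'(w_{s\ast\underline0}).\]
This is legitimate, as the values of $s\ast\underline0$ are at most $s$. By
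induction in $\HH$, every $w^k$ realizes $\exists mE(m)$. So $g:=d_w$ is total,
and $((w^k)_\snd)_k$ realizes $\forall k[E(g(k))]$.

Let $b\in\VV_\iota$ be total. The computation of $m:=F(w_b)_\fst(0)$ from $h,w,b$
halts. Let $N$ be the least number above all its queries to $b$, and put
$s:=\overline bN$. The same computation gives
$F(w_{s\ast\underline0})_\fst(0)=m$, that is, $g(s+1)=m$. As $d_{w_b}=g\circ b$, we
obtain $(F(w_b)_\snd)_\snd\rr R(g\circ b,g(s+1))$. The witness $s+1$ is found by a
program, because the computation of $m$ is itself the run of a program.

\smallskip
\emph{Contrapositions.} Suppose $\UU$ proves the contraposition given by $R,S$.
For $g$ of type $\iota$ and $h$ of type $\iota\rightarrow\iota\times\iota$, put
$n_s:=(h\cdot(s\ast\underline0))_\fst(0)$ and
\[W(g,h)(s):=\begin{cases}
0&\text{if }S(\overline gs)\text{ or }
\neg R\bigl(\overline gn_s,\overline{s\ast\underline0}\,n_s\bigr),\\
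1&\text{otherwise.}\end{cases}\]
$W$ is a program. Argue in $\UU$, with $g,h$ in their classes $\Tot_\sigma$, and
suppose that $W(g,h)$ has no zero. Given $\beta$, the computation of
$n:=(h\cdot\beta)_\fst(0)$ queries $\beta$ only below some $N\ge n$. For
$s:=\overline\beta N$, we have $n_s=n$, and so
$R(\overline gn,\overline\beta n)$. As $\beta$ was arbitrary, the contraposition
gives $m$ with $S(\overline gm)$, and $m$ is a zero after all. So $\UU$ proves
that $W(g,h)$ has a zero, and the search for its least zero is a program.

Now argue in $\HH$. Let $g\in\VV_\iota$ be total and let
$h\in\VV_{\iota\rightarrow\iota\times\iota}$ realize
$\forall\beta\exists n[R(\overline gn,\overline\beta n)]$. For every $s$, $n_s$ is
defined and $R(\overline gn_s,\overline{s\ast\underline0}\,n_s)$ holds. So
$W(g,h)$ is total, and has a zero by Lemma \ref{L:search}. The search ends, and
its result $m$ satisfies $S(\overline gm)$.
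\end{proof}

\section{Removing the oracle}

\begin{theorem}\label{T:conservation}
Let $\varphi$ be an arithmetical sentence provable in $\TT_\UU$.
\begin{enumerate}[\upshape (i)]
\item $\HH_\UU\vdash\varphi$.
\item If $\varphi$ is simple, then $\HH^0_\UU\vdash\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) follows from Theorem \ref{T:soundness} and Lemma \ref{L:negative}(ii). For
(i), we follow \cite{Be,BS}. Number the existential subformulas of $\varphi$ as
$\exists yC_i(\vec x,y)$, with all free variables shown. Let $O$ consist of the
axioms
\[\exists yC_i(\vec x,y)\rightarrow\exists y[f(\langle i,\vec x\rangle)\simeq y],
\qquad f(\langle i,\vec x\rangle)\simeq y\rightarrow C_i(\vec x,y).\]

\emph{Step 1: $\HH^f_\UU+O\vdash\varphi$.} For every subformula $A(\vec x)$ of
$\varphi$, we define a program $j_A$ with oracles for $f$ and $\vec x$ and with
value type $|A|$. For equations, $j_A:=\underline0$. Further,
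$j_{A\wedge B}:=[j_A,j_B]$ and $j_{\forall yA}:=(j_{A(y)})_y$. Using $\Lambda$,
choose $j_{A\rightarrow B}$ such that $j_{A\rightarrow B}\cdot b=j_B$ for all $b$.
Finally, $j_{\exists yC_i}:=[v,j_{C_i}(f,\vec x,v)]$, where
$v(n):=f(\langle i,\vec x\rangle)$ for all $n$.

For all large $\PP$, the theory $\HH^f_\UU+O$ proves
\[A\rightarrow j_A\rr A\qquad\text{and}\qquad
\forall a\in\VV_{|A|}[(a\rr A)\rightarrow A].\]
This is seen by simultaneous induction on $A$. For an implication, each claim
uses the other claim for the antecedent and the same claim for the consequent.
For an existential formula, the first claim uses $O$. The remaining cases are
immediate. Theorem \ref{T:soundness} now gives $\varphi$.

\emph{Step 2: $\HH^f_\UU+O$ is conservative over $\HH_\UU$.} Work in $\HH_\UU$. A
\emph{condition} is a finite partial function $p$ such that
$p(\langle i,\vec x\rangle)=y$ implies $C_i(\vec x,y)$. With $p,q,r$ ranging over
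conditions, define:
\begin{align*}
p\Vdash t=u&\;:\leftrightarrow\; t=u,\\
p\Vdash f(x)\simeq y&\;:\leftrightarrow\;
\forall q\supseteq p\,\exists r\supseteq q[r(x)=y],\\
p\Vdash A\wedge B&\;:\leftrightarrow\;(p\Vdash A)\wedge(p\Vdash B),\\
p\Vdash A\rightarrow B&\;:\leftrightarrow\;
\forall q\supseteq p[(q\Vdash A)\rightarrow(q\Vdash B)],\\
p\Vdash\forall xA&\;:\leftrightarrow\;\forall x[p\Vdash A],\\
p\Vdash\exists xA&\;:\leftrightarrow\;
\forall q\supseteq p\,\exists r\supseteq q\,\exists x[r\Vdash A].
\end{align*}
Induction on $A$ shows three things. Forcing persists under extension. If
$\forall q\supseteq p\,\exists r\supseteq q[r\Vdash A]$, then $p\Vdash A$. And
$(p\Vdash A)\leftrightarrow A$ if $f$ does not occur in $A$. By the first two,
intuitionistic logic is sound for forcing, see \cite[Section 2]{BS}.

Induction for $A$ is forced, by induction for the formula $p\Vdash A(n)$. The
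functionality of $f$ and the second axiom of $O$ are forced, by the definition of
a condition. So is the first axiom of $O$: if $C_i(\vec x,y)$, a condition is
either defined at $\langle i,\vec x\rangle$ or can be extended by the value $y$.

It remains to consider $\mathbf{Meet}(B)$. Let $p$ force its premise for the
formula $A$, and let $q\supseteq p$. The arithmetical formula
$A'(s):=\exists r\supseteq q[r\Vdash A(s)]$ satisfies the premise of
$\mathbf{Meet}(B)$. So there are $s\in B$ and $r\supseteq q$ such that
$r\Vdash A(s)$. Hence $p$ forces the conclusion.

Thus the empty condition forces $\varphi$, and $\varphi$ holds.
\end{proof}

\section{The arithmetical consequences of Open Induction}

\subsection{Algorithms with an ordinal clock}

\begin{definition}
A \emph{$\lambda$-algorithm} consists of a notation $a\prec\lambda$ and elementary
functions $start$, $query$, $next$, $norm$ and $result$. Its \emph{run} on input
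$x$ with oracle $\alpha$ has the \emph{states} $q_i$ and the \emph{clock values}
$c_i$ given by
\begin{align*}
q_0&:=start(x),&q_{i+1}&:=next\bigl(q_i,\alpha(query(q_i))\bigr),\\
c_0&:=a,&c_{i+1}&:=norm(q_i).
\end{align*}
The run \emph{stops} at the first $i$ such that $\neg(c_{i+1}\prec c_i)$, with
\emph{output} $result(q_i)$.

We number the $\lambda$-algorithms in such a way that $q_i$, $c_i$ and
$result(q_i)$ are primitive recursive in $i$, the number of the algorithm, the
input and the oracle. $\Delta^g_\lambda(z)$ is the output of algorithm number $z$
on input $z$ with the total oracle $g$.
\end{definition}

We need the classical ordinal analyses of $\ACA_0$ and $\ACA$, in their finitary
form and with a free function variable.

\begin{theorem}[Ordinal analysis]\label{T:ordinal}
Let $(\mathsf S,\lambda)$ be $(\ACA_0,\varepsilon_0)$ or $(\ACA,\ee)$. Let $P$ be
primitive recursive and suppose
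$\mathsf S\vdash\forall\alpha\forall x\exists y[P(x,\overline\alpha y)]$. Then
there is a $\lambda$-algorithm such that $\HA$ proves, for all $x,s,y$: if the run
on input $x$ with oracle $s\ast\underline0$ stops with output $y$, then
$P(x,\overline{s\ast\underline0}\,y)$.
\end{theorem}

Cut elimination reduces $\mathsf S$, for such statements, to first-order
arithmetic with a free function symbol and transfinite induction below $\lambda$,
see \cite{Sch}. For the analysis of these theories by algorithms of the above
kind, see \cite{Av} and also \cite{FS}. Another finitary analysis of $\ACA_0$ and
$\ACA$ is given in \cite{AS}. As a run that stops uses only finitely many oracle
values, the algorithm is correct for every oracle.

\begin{lemma}\label{L:diagonal}
Let $(\mathsf S,\lambda)$ be as above and let $M$ be a machine such that
$\mathsf S$ proves that $M(\alpha)$ is total for all $\alpha$. Then
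$M(g)\neq\Delta^g_\lambda$ for every total $g$.
\end{lemma}

\begin{proof}
Let $P(x,s)$ say that $M(s\ast\underline0)$ halts on input $x$, with the number of
steps, all queries and the output below $length(s)$. Let $z$ be the number of the
algorithm provided by Theorem \ref{T:ordinal}. Then
$M(g)(z)<\Delta^g_\lambda(z)$.
\end{proof}

\begin{lemma}\label{L:meet}
$\HA+\ID(\prec\ee)$ proves every axiom of $\HH_\ACA$.
\end{lemma}

\begin{proof}
Suppose $\ACA\vdash\forall\alpha\exists y[\overline\alpha y\in B]$. Take an
algorithm as in Theorem \ref{T:ordinal}, with initial clock value $a\prec\ee$, and
fix the input $0$.

Assume the premise of $\mathbf{Meet}(B)$ for $A$, and let $Q$ be the conclusion.
Call $s$ \emph{good} if $A$ holds for all initial parts of $s$, including $s$. By
induction, a good sequence has good extensions of every greater length. Let
$A'(c)$ say that there are a good $s$ and a number $i$ such that the run with
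oracle $s\ast\underline0$ does not stop before $i$, $query(q_j)<length(s)$ for all
$j<i$, and $c_i=c$. Then $A'(a)$.

Suppose $s,i$ witness $A'(c)$. Extend $s$ to a good $t$ whose length exceeds
$query(q_i)$ and $result(q_i)$. This does not change $q_0,\dots,q_i$. If the run
stops at $i$, with output $y$, then $\overline ty\in B$ and $A(\overline ty)$, so
$Q$ holds. Otherwise, $c_{i+1}\prec c$, and $t,i+1$ witness $A'(c_{i+1})$. Now
$\ID(a+1)$ gives $Q$.
\end{proof}

\subsection{The two characterizations}
In view of Lemma \ref{L:contained}, the next two theorems contain parts (i) and
(ii) of Theorem \ref{T:main}.

\begin{theorem}\label{T:exact}
For every arithmetical sentence $\varphi$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\HA+\ID(\prec\ee)\vdash\varphi$.
\item $\BIM+\mathbf{DC}+\OI\vdash\varphi$.
\item $\BIM+\UOI\vdash\varphi$.
\item $\TT_\ACA\vdash\varphi$.
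\end{enumerate}
\end{theorem}

\begin{proof}
(i) implies (ii) and (iii), by Theorem \ref{T:lower}. Each of these implies (iv),
by Lemma \ref{L:contained}. (iv) implies (i), by Theorem \ref{T:conservation}(i)
and Lemma \ref{L:meet}.
\end{proof}

\begin{theorem}\label{T:simple}
$\HH^0_\ACA$, $\BIM+\OI$ and $\TT_\ACA$ prove the same simple sentences. The last
two theories prove $\WF(a)$ for every $a\prec\ee$, and do not prove $\WF(\ee)$.
\end{theorem}

\begin{proof}
For each $\ee$-algorithm, $\BIM+\OI$ proves that all its runs stop, by Theorem
\ref{T:lower}(i). By Theorem \ref{T:ordinal}, it thus proves every $\Pi^0_2$
theorem of $\ACA$. So each of the first two theories is contained in the next
one, and Theorem \ref{T:conservation}(ii) gives the first claim.

If $\TT_\ACA$ proved $\WF(\ee)$, it would prove the $\Pi^0_2$ sentence that
$\Delta^{\underline0}_{\ee}$ is total. By the first claim, so would $\ACA$. This
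contradicts Lemma \ref{L:diagonal}, applied to a machine that ignores its oracle.
\end{proof}

\section{Open Induction does not imply Bar Induction}

\begin{definition}
Let $P(z,x)$ be the primitive recursive predicate: $x$ is not a notation
$\omega\cdot c+k$ in which the natural number $k$ codes a halting computation of
Turing machine $z$ on input $c$. \emph{Decidable induction along $\varepsilon_0$}
is the negative arithmetical sentence
\[\mathbf{DI}:\quad\forall z\bigl[\forall x\prec\varepsilon_0
[\forall y\prec x[P(z,y)]\rightarrow P(z,x)]\rightarrow
\forall x\prec\varepsilon_0[P(z,x)]\bigr].\]
\end{definition}

\begin{lemma}\label{L:DI}
$\BIM+\WF(\varepsilon_0)+\DBI\vdash\mathbf{DI}$. Hence
$\BIM+\SBI\vdash\mathbf{DI}$.
\end{lemma}

\begin{proof}
Let $z$ satisfy the premise. Call $x\prec\varepsilon_0$ a \emph{counterexample} if
$\neg P(z,x)$. The premise excludes a least counterexample. Suppose that $x_0$ is
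a counterexample. Let $B$ be the set of all $s$ such that
$\langle x_0\rangle\ast s$ is not a $\prec$-decreasing sequence of
counterexamples. $B$ is decidable and monotone, and it is a bar by
$\WF(\varepsilon_0)$. If $s\notin B$ and $\forall n[s\ast\langle n\rangle\in B]$,
the last entry of $\langle x_0\rangle\ast s$ is a least counterexample. So $B$ is
inductive, and $\DBI$ gives $\langle\,\rangle\in B$, which is false. As $P$ is
decidable, $\mathbf{DI}$ follows.

For the second claim, use $\BIM\vdash\SBI\rightarrow\OI$, see
\cite[Theorem 4.1]{V}, and Theorem \ref{T:lower}(i).
\end{proof}

The next theorem completes the proof of Theorem \ref{T:main}(iii). It allows one
to add \emph{all} classically true contrapositions, whatever their strength.

\begin{theorem}\label{T:noBI}
If $\UU$ is true in the standard model, then $\TT_\UU\nvdash\mathbf{DI}$ and
$\TT_\UU\nvdash\DBI$.
\end{theorem}

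\begin{proof}
As $\TT_\UU\vdash\WF(\varepsilon_0)$, it suffices, by Lemma \ref{L:DI}, to treat
$\mathbf{DI}$. Suppose $\TT_\UU\vdash\mathbf{DI}$. By Theorem
\ref{T:conservation}(ii), $\HA+\theta\vdash\mathbf{DI}$ for some true sentence
$\theta=\forall x\exists y[\theta_0(x,y)]$, with $\theta_0$ primitive recursive.
Put $g(x):=\mu y[\theta_0(x,y)]$.

Let $M$ be the following machine. On input $z$, with oracle $\alpha$, it runs
$\varepsilon_0$-algorithm number $z$ on input $z$. In parallel, it searches for $x$
such that $\alpha(x)$ is not the least $y$ with $\theta_0(x,y)$. It returns the
output of the run if the run stops first, and $0$ if the search succeeds first.
So $M(g)=\Delta^g_{\varepsilon_0}$.

Argue in $\ACA_0$ and suppose that $M(\alpha)(z)$ is undefined. The search fails,
so $\theta$ holds and $\alpha$ is recursive. The run does not stop, so its clock
values form a nonempty recursively enumerable set of notations below
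$\varepsilon_0$ without a least element. But $\theta$ implies $\mathbf{DI}$. For an
index of this set, $\mathbf{DI}$ classically provides a least counterexample
$\omega\cdot c+k$, and then $c$ is the least element of the set.

So $\ACA_0$ proves that $M(\alpha)$ is total for all $\alpha$, contrary to Lemma
\ref{L:diagonal}.
\end{proof}

\section{The r\^ole of choice}

By Goodman's theorem, adding choice to $\BIM$ yields no new arithmetical
theorems. For $\BIM+\OI$, the situation is different. As $\mathbf{AlmFT}$ is
equivalent to a true contraposition, the next theorem contains Theorem
\ref{T:main}(iv).

\begin{theorem}\label{T:choice}
There is an arithmetical sentence $\psi$, provable in
$\BIM+\mathbf{AC}_{0,0}+\OI$, that does not follow from $\BIM+\mathsf{MP}_1$
together with all true contrapositions.
\end{theorem}

\begin{proof}
Let $G(z,x,y)$ be a negative arithmetical formula expressing, classically, that
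Turing machine $z$ with oracle $\emptyset''$ gives output $y$ on input $x$. Let
$\psi$ be
\begin{multline*}
\forall z\bigl[\forall x\exists y[G(z,x,y)]\rightarrow\\
\exists x\exists y\exists u[G(z,x,y)\wedge G(z,x+1,u)\wedge
\neg(u\prec y\prec\varepsilon_0)]\bigr].
\end{multline*}
It follows from $\mathbf{AC}_{0,0}$ and $\WF(\varepsilon_0)$.

Suppose that $\psi$ follows from $\BIM+\mathsf{MP}_1$ and finitely many true
contrapositions. We apply ordinary modified realizability
\cite[Section 3.4]{Tr73}, in the full set-theoretic type structure over
\emph{two} ground types: $N$, interpreted as $\omega$, and $F$, interpreted as
$\omega^\omega$. The function variables of $\BIM$ have type $F$, which is kept
distinct from $N\rightarrow N$. Terms are typed $\lambda$-terms with recursors at
all types and with constants for:
\begin{enumerate}[\upshape (1)]
\item the operations of the language of $\BIM$, including evaluation
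$(\alpha,n)\mapsto\alpha(n)$,
\item composition, primitive recursion and search, as operations on $F$, where
search returns $\underline0$ if it is not everywhere successful,
\item the operations $\gamma\mapsto\mu m[S(\overline\gamma m)]$ from $F$ to $N$, for
primitive recursive $S$, with value $0$ if there is no such $m$.
\end{enumerate}
All these operations have arguments and values of ground type. Logic and
induction are realized by terms as usual. If the premise of the search axiom, of
$\mathsf{MP}_1$ or of a true contraposition is realized, then it is true, and (2)
or (3) supplies a witness for the conclusion. So $\psi$ is realized by a closed
term.

As $G$ is negative, we obtain a closed term $t$ of type
$N\rightarrow(N\rightarrow N)\rightarrow N$ such that, whenever machine $z$
computes a total function $d$ from $\emptyset''$, the number $x=t(z,d)$ satisfies
$\neg(d(x+1)\prec d(x)\prec\varepsilon_0)$.

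The operations (1)--(3) do not lead outside the recursive functions, and each of
them is tracked on indices by a total function recursive in $\emptyset''$. Read
$F$ as $N$ and the constants as these tracking functions. The logical relation
that is equality at type $N$, and relates a recursive function to its indices at
type $F$, shows that this does not change the values $t(z,d)$. So $t$ is a
primitive recursive functional, in G\"odel's sense, of a single function $g$
recursive in $\emptyset''$, which codes the finitely many tracking functions used.

Let $d_z$ be the sequence of clock values of $\varepsilon_0$-algorithm number $z$,
on input $z$ with oracle $g$. It is primitive recursive in $z$ and $g$, and it has
an index $i(z)$ relative to $\emptyset''$, with $i$ primitive recursive. The run
stops at or before $t(i(z),d_z)$. Therefore $\Delta^g_{\varepsilon_0}$ is obtained
from $g$ by one of G\"odel's functionals. Every such functional of type
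$(N\rightarrow N)\rightarrow N\rightarrow N$ is computed by a machine that
$\ACA_0$ proves total on all oracles: interpret it in the hereditarily recursive
operations relative to the oracle, see \cite[Section 2.4]{Tr73}. This contradicts
Lemma \ref{L:diagonal}.
\end{proof}

\begin{corollary}
Each of the theories $\BIM+\UOI$ and $\BIM+\SBI$ proves an arithmetical sentence
that the other does not prove.
\end{corollary}

\begin{proof}
The first proves $\psi$, by Theorem \ref{T:exact}, and not $\mathbf{DI}$. The
second proves $\mathbf{DI}$. It does not prove $\psi$, as it is contained in
$\BIM+\mathsf{MP}_1+\OI$, see \cite[Corollary 6.6 and Theorem 12.1]{V}.
\end{proof}

We leave two questions open. One is whether $\mathbf{AC}_{0,0}$ may replace
$\mathbf{DC}$ in Theorem \ref{T:exact}(ii). The other is how to axiomatize the
arithmetical theorems of $\BIM+\OI$, without any choice, beyond the simple
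sentences covered by Theorem \ref{T:simple}.

\section{Notations and conventions}

\subsection{Sequences}
Finite sequences are coded bijectively as in \cite[Section 13]{V}. In particular,
$\langle\,\rangle=0$ and every entry of $s$ is at most $s$. Concatenation is
written $\ast$, and $\overline\alpha n$ is
$\langle\alpha(0),\dots,\alpha(n-1)\rangle$. The constant function with value $n$
is $\underline n$. $J$ is a bijective pairing function and, deviating slightly
from \cite{V}, $\alpha^n(m):=\alpha(J(n,m))$. We write $\beta<_{lex}\alpha$ if
$\exists n[\overline\beta n=\overline\alpha n\wedge\beta(n)<\alpha(n)]$.

\subsection{Sets, spreads and bars}
$D_\alpha:=\{n\mid\alpha(n)\neq0\}$ and
$E_\alpha:=\{n\mid\exists p[\alpha(p)=n+1]\}$. Sets of these forms are called
\emph{decidable} and \emph{enumerable}, respectively. $\Sigma^0_1$ formulas may
contain function parameters, and they define the enumerable sets.
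$\mathsf{MP}_1$ is
$\forall\alpha[\neg\neg\exists n[\alpha(n)\neq0]\rightarrow\exists n[\alpha(n)\neq0]]$.

A set is \emph{almost-finite} if every strictly increasing sequence takes a value
outside it. $\beta$ is a \emph{spread-law} if
$\forall s[\beta(s)=0\leftrightarrow\exists n[\beta(s\ast\langle n\rangle)=0]]$,
and $\mathcal F_\beta:=\{\alpha\mid\forall n[\beta(\overline\alpha n)=0]\}$. $B$ is
a \emph{bar} in $\mathcal F$ if
$\forall\alpha\in\mathcal F\,\exists n[\overline\alpha n\in B]$. $B$ is \emph{thin}
if none of its members is a proper initial part of another.

\subsection{Ordinals}
We fix a standard elementary system of unique notations for the ordinals below
$\Gamma_0$, with its ordering $\prec$ and the operations $+$, $\cdot$,
$x\mapsto\omega^x$ and $x\mapsto\varepsilon_x$. Notations are identified with their
codes, and $x\prec y$ implies that $x,y$ are notations. The algebraic properties
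of the system, such as the Cantor normal form, are provable in $\HA$.

\end{document}
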